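\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\En}{\mathcal{E}}

\title[First eigenvalue on the Klein bottle]
{An elementary proof of the sharp bound for the first eigenvalue on
the Klein bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof that every Riemannian metric $g$ on the Klein
bottle $\K$ satisfies
$$\lambda_1(\K,g)A(\K,g)\le 12\pi E(2\sqrt2/3),$$
with equality only for the multiples of the metric found by Jakobson,
Nadirashvili and Polterovich. In each conformal class we write down a
map into $\Sp^4$ and apply Hersch's lemma to it. The argument needs
neither the existence of a maximizer nor the classification of
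critical metrics.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

On a closed Riemannian surface $(M,g)$, the product of the first
positive eigenvalue $\lambda_1(M,g)$ of the Laplacian and the area
$A(M,g)$ is unchanged by scaling. By the work of Yang and Yau
\cite{YY} and of Li and Yau \cite{LY}, its supremum $\Lambda(M)$ over
all metrics is finite. The first values to be found were
$$\Lambda(\Sp^2)=8\pi,\qquad \Lambda(\R P^2)=12\pi,\qquad
\Lambda(\mathbb{T}^2)=\frac{8\pi^2}{\sqrt3},$$
due to Hersch \cite{H}, Li and Yau \cite{LY} and Nadirashvili
\cite{N} respectively. The sphere and the projective plane have only
one conformal class, and a single map into a sphere supplies the test
functions. For the torus, Nadirashvili first constructed a maximizer
and then identified it. Kang \cite{K} has since shown, using work of
El Soufi, Ilias and Ros \cite{EIR} and of Bryant \cite{B}, that
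explicit maps suffice there too.

\medskip

{\it Can the Klein bottle be treated as directly?}

\medskip

Jakobson, Nadirashvili and Polterovich \cite{JNP} discovered the
critical metric
$$g_0=\frac{9+(1+8\cos^2v)^2}{1+8\cos^2v}
\left(du^2+\frac{dv^2}{1+8\cos^2v}\right)$$
and conjectured its maximality. Here $u,v\in\R/\pi\mathbb{Z}$ are
coordinates on the orientable double cover, and $\K$ is the quotient
by $(u,v)\mapsto(u+\frac\pi2,v^*)$, where $\tan v^*=3\cot v$. Put
$E(k)=\int_0^{\pi/2}(1-k^2\sin^2\theta)^{1/2}d\theta$. We give a new
proof of the main theorem of El Soufi, Giacomini and Jazar
\cite{EGJ1}.

\begin{theorem}\label{main}
Every Riemannian metric $g$ on $\K$ satisfies
$$\lambda_1(\K,g)A(\K,g)\le\lambda_1(\K,g_0)A(\K,g_0)
=12\pi E(2\sqrt2/3).$$
Equality occurs exactly when $g$ is isometric to a constant multiple
of $g_0$.
\end{theorem}

The only previous proof known to us is spread over several papers;
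Cianci, Karpukhin and Medvedev \cite{CKM} explain how they fit
together. It uses the existence and regularity of maximizers in a
conformal class \cite{N,NS,Pet}, an analysis of degenerating conformal
classes \cite{G}, and the exclusion of conical singularities
\cite{CKM}. The resulting maximizer is a critical metric. Critical
metrics are then classified by integrating a Hamiltonian system and
comparing two hyperelliptic periods \cite{EGJ1,EGJ2}.

We replace all of these steps by the next statement. Call a Lipschitz
map $F:\K\to\Sp^4$ a \emph{test map} if its fibres have zero area. Its
energy $\En(F)=\int|dF|_g^2\,dA_g$ depends on $g$ only through the
conformal class, and is twice the area of $F$ when $F$ is conformal.

\begin{theorem}\label{maps}
If $(\K,g)$ is not conformally equivalent to $(\K,g_0)$, there is a
test map $F$ such that
$$\En(\gamma\circ F)<12\pi E(2\sqrt2/3)$$
for every M\"obius transformation $\gamma$ of $\Sp^4$.
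\end{theorem}

Conformally, a Klein bottle is a cylinder closed by two cross-caps,
and $g_0$ is induced by a minimal immersion into $\Sp^4$. When the
cylinder is longer than that of $g_0$, we cut the minimal surface
along its middle circle and insert a piece of a cone. When it is
somewhat shorter, we rescale the coordinates of the minimal surface.
One inequality for trigonometric polynomials of degree two controls
both operations. For the remaining short cylinders, a tube around a
circle does the job with room to spare.

The overall method is that of Hersch and Li--Yau, and Kang's proof for
the torus is its closest model. Section 2 reduces Theorem \ref{main}
to Theorem \ref{maps}. The facts about $g_0$ proved there are known
\cite{JNP}, and the trigonometric form of its minimal immersion is
Penskoi's \cite{Pen}. Section 3 proves Theorem \ref{maps}. We take for
granted only uniformization, Sturm's oscillation theorem and Hersch's
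lemma. The uniqueness of $g_0$ among all critical metrics, which is a
separate theorem of \cite{EGJ1,EGJ2}, is neither used nor reproved.

\section{Preliminaries: reduction of the problem}

For $b>0$, let $\K_b$ be the quotient of the Euclidean plane by the
group generated by the two glide reflections
$$(x,y)\mapsto(x+\pi,\pm2b-y).$$
Thus $\K_b$ is the cylinder $(\R/2\pi\mathbb{Z})\times[-b,b]$ with
opposite points identified on each boundary circle. By uniformization,
every Riemannian Klein bottle is conformally equivalent to some
$\K_b$. We write $\Delta=\partial_x^2+\partial_y^2$, and regard
$\Sp^4$ as the unit sphere of $\R^5=\R\times\mathbb{C}^2$ with its
real scalar product.

Hersch's lemma \cite{H,LY} states that for each finite measure $\nu$
without atoms on a sphere, there is a M\"obius transformation $\gamma$
with $\int\gamma\,d\nu=0$. Apply it to the image of $dA_g$ under a
test map $F$. The components of $\gamma\circ F$ then have mean zero,
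and their squares add up to $1$. Adding their Rayleigh inequalities
gives, for this $\gamma$,
\begin{equation}\label{hersch}
\lambda_1(\K,g)A(\K,g)\le\En(\gamma\circ F).
\end{equation}
In case of equality, all the components lie in the first eigenspace.

Each M\"obius transformation multiplies the round metric at
$z\in\Sp^4$ by $(1-|a|^2)/(1+a\cdot z)^2$ for some $a\in\R^5$ with
$|a|<1$. We call $a$ its \emph{parameter}; it vanishes exactly for
isometries. The following identity is a form of the computation behind
the conformal area of minimal surfaces \cite{LY,MR,EI}. Let $F$ be an
immersion into $\Sp^4$, let $H$ be the trace of its second fundamental
form, and let $\Delta_F=\operatorname{div}\operatorname{grad}$ in the
induced metric. Put $w=1+a\cdot F$, and let $a^\perp$ be the
projection of $a$ on the normal plane of $F$ in $\Sp^4$. Then
$$\Delta_Fw=a\cdot H-2(w-1),\qquad
|dw|_F^2=|a|^2-(w-1)^2-|a^\perp|^2,$$
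and therefore
\begin{equation}\label{id}
\frac{1-|a|^2}{w^2}=1+\Delta_F\log w
-\left(\frac{a\cdot H}{w}+\frac{|a^\perp|^2}{w^2}\right).
\end{equation}

We next describe the minimal surface, together with a deformation of
it. Define $t(y)$ by $t'=\sqrt{3+\cos^2t}$ and $t(0)=0$, and define
$b_0$ by $t(b_0)=\frac\pi2$. Then $t$ is odd and
$t(\pm2b_0-y)=\pm\pi-t(y)$. For $0\le\delta\le\frac12$ put
$$f=\tfrac32+\cos^2t,\qquad \mu=\tfrac52-\delta,$$
$$\varphi_0=\sqrt{\frac\mu4}\,\sin t,\qquad
\varphi_1=\sqrt{\frac{\mu-1}3}\,\cos t,\qquad
\varphi_2=\sqrt{\frac{4-\mu}{12}}\;t'.$$
Using $t''=-\sin t\cos t$, one finds
\begin{equation}\label{ode}
\varphi_k''=(k^2-2f)\varphi_k\qquad(k=0,1,2),
\end{equation}
while $t'^2=3+\cos^2t$ gives
\begin{equation}\label{sums}
\sum_k\varphi_k^2=1,\qquad \sum_kk^2\varphi_k^2=f+\delta,\qquad
\sum_k\frac{\varphi_k^2}{\mu-k^2}=0.
\end{equation}
Consider the smooth maps on $\K_{b_0}$
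$$\Phi_\delta=\big(\varphi_0,\ \varphi_1e^{ix},\ \varphi_2e^{2ix}\big),
\qquad
N=\left(\frac{\varphi_0}{\mu},\ \frac{\varphi_1e^{ix}}{\mu-1},\
\frac{\varphi_2e^{2ix}}{\mu-4}\right).$$
We have $|\Phi_\delta|=1$ and $\Delta\Phi_\delta=-2f\Phi_\delta$, so
$|\partial_x\Phi_\delta|^2+|\partial_y\Phi_\delta|^2=2f$. The two
partial derivatives are orthogonal. By \eqref{sums}, $\Phi_\delta$ is
thus an immersion into $\Sp^4$ with induced metric
\begin{equation}\label{metric}
(f+\delta)\,dx^2+(f-\delta)\,dy^2.
\end{equation}
The last identity in \eqref{sums} and its derivative show that $N$ is
a nowhere vanishing normal field of $\Phi_\delta$ in $\Sp^4$.

In particular $\Phi_0$ is conformal and minimal. Looking at the
Fourier coefficients of $x\mapsto a\cdot N$, we also see that for
$\Phi_0$
\begin{equation}\label{full}
a^\perp\equiv0\ \text{ on }\{0<y<b_0\}\text{ or on }\{-b_0<y<0\}
\quad\Longrightarrow\quad a=0.
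\end{equation}
Let $A_0=\int_{\K_{b_0}}f\,dx\,dy$ be the area of $\Phi_0$.

\begin{proposition}\label{model}
The metric $f(dx^2+dy^2)$ on $\K_{b_0}$ has the following properties.
\begin{enumerate}
\item It is isometric to $g_0$, and
$2A_0=12\pi E(2\sqrt2/3)>\frac{25}6\pi^2$.
\item Its first positive eigenvalue is $2$.
\item Every metric $h(dx^2+dy^2)$ on $\K_{b_0}$ satisfies
$\lambda_1A\le2A_0$, with equality only if $h/f$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $R=1+8\cos^2v$, $x=2u$ and $t=v+\arg(3\cos v+i\sin v)$. Then
$$\frac{dt}{dv}=\frac{R+3}R,\qquad \cos t=\frac{R-3}{2\sqrt R},\qquad
\sqrt{3+\cos^2t}=\frac{R+3}{2\sqrt R}.$$
So $v\mapsto t$ is a diffeomorphism from $\R/\pi\mathbb{Z}$ to
$\R/2\pi\mathbb{Z}$, and it turns $v\mapsto v^*$ into
$t\mapsto\pi-t$. Moreover $dy=2\,dv/\sqrt R$ and $4f=R+9/R$, whence
$f(dx^2+dy^2)=g_0$. The same formulas give
$f\,dy=\sqrt R\,dv-d(\sin t)$, so that
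$$A_0=\pi\int_0^\pi\sqrt R\,dv=6\pi E(2\sqrt2/3).$$
The function $\chi(S)=(3+S)^{1/2}-\frac32(3+S)^{-1/2}$ is concave, and
so lies above its chord on $[0,1]$. Hence
$$2A_0=4\pi\int_{-\pi/2}^{\pi/2}\chi(\cos^2t)\,dt
\ge2\pi^2\big(\chi(0)+\chi(1)\big)=\big(\sqrt3+\tfrac52\big)\pi^2,$$
and $\sqrt3>\frac53$.

(2) Separation of variables leads, for $k\ge0$, to the problem
$-\psi''+k^2\psi=\lambda f\psi$ on $[-b_0,b_0]$, with Neumann
conditions for even $k$ and Dirichlet conditions for odd $k$. For
$k\le2$, the function $\varphi_k$ solves it with $\lambda=2$. Inside
the interval, $\varphi_0$ has one zero and $\varphi_1,\varphi_2$ have
none. By Sturm's theorem, $2$ is the first positive eigenvalue for
$k=0$ and the lowest eigenvalue for $k=1,2$. Replacing $k$ by $k+2$
raises the lowest eigenvalue, so $\lambda_1=2$.

(3) Use \eqref{hersch} with $F=\Phi_0$, and integrate \eqref{id} with
$H=0$:
$$\lambda_1A\le\En(\gamma\circ\Phi_0)
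=2A_0-2\int_{\K_{b_0}}\frac{|a^\perp|^2}{w^2}\,f\,dx\,dy.$$
If $\lambda_1A=2A_0$, then $a=0$ by \eqref{full}, so $\gamma$ is
linear. Equality in \eqref{hersch} now gives
$\lambda_1h\Phi_0=-\Delta\Phi_0=2f\Phi_0$, that is, $\lambda_1h=2f$.
\end{proof}

Proposition \ref{model} settles the conformal class of $g_0$. In every
other class, Theorem \ref{maps} and \eqref{hersch} give a strict
inequality. Theorem \ref{main} is therefore reduced to Theorem
\ref{maps}.

\section{Study of the test maps: proof of results}

In view of Proposition \ref{model}(1), Theorem \ref{maps} is contained
in the following

\begin{proposition}\label{three}
In each of the following cases there is a test map $F$ on $\K_b$ such
that $\En(\gamma\circ F)<2A_0$ for all M\"obius transformations
$\gamma$:
\begin{enumerate}
\item $2\pi/9\le b<b_0$;
\item $b>b_0$;
\item $0<b\le2\pi/9$.
\end{enumerate}
\end{proposition}

\subsection{An inequality on the circle}

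The first two cases rest on the same lemma. Angle brackets denote mean
values.

\begin{lemma}\label{circle}
Let $2\le\mu\le\frac52$ and $|\kappa|\le1/\mu$. Let $\xi_0$ be a
constant, $\xi_1=p\cos(x-x_1)$ and $\xi_2=q\cos(2x-x_2)$, with
$p,q\ge0$. For $\varepsilon=\pm1$ put
$$\xi=\varepsilon\xi_0+\xi_1+\xi_2,\qquad
\zeta=\frac{\varepsilon\xi_0}\mu+\frac{\xi_1}{\mu-1}
+\frac{\xi_2}{\mu-4}.$$
If $|\xi|<1$ everywhere, then, averaging over $x$ and $\varepsilon$,
$$\left\langle\frac{\kappa\zeta}{1+\xi}
+\frac{\zeta^2}{(1+\xi)^2}\right\rangle\ge0.$$
\end{lemma}

\begin{proof}
We have the pointwise inequalities
$$\frac{\kappa\zeta}{1+\xi}
=\kappa\zeta-\kappa\xi\,\frac{\zeta}{1+\xi}
\ge\kappa\zeta-\frac{\xi^2}{2\mu^2}-\frac{\zeta^2}{2(1+\xi)^2},
\qquad \frac1{(1+\xi)^2}\ge1-2\xi.$$
Since $\langle\zeta\rangle=0$, it is enough to show that
$\langle\zeta^2-\xi^2/\mu^2\rangle\ge2\langle\zeta^2\xi\rangle$. With
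$X=p/(\mu-1)$ and $Y=q/(4-\mu)$,
\begin{equation}\label{quad}
2\left\langle\zeta^2-\frac{\xi^2}{\mu^2}\right\rangle
=\frac{2\mu-1}{\mu^2}\,X^2+\frac{8(\mu-2)}{\mu^2}\,Y^2.
\end{equation}
The only cubic monomial in $\varepsilon\xi_0,\xi_1,\xi_2$ that can
have a nonzero mean is $\xi_1^2\xi_2$, and
$|\langle\xi_1^2\xi_2\rangle|\le p^2q/4$. Its coefficient in
$\zeta^2\xi$ is
$$\frac1{(\mu-1)^2}+\frac2{(\mu-1)(\mu-4)}
=-\frac{3(\mu-2)}{(\mu-1)^2(4-\mu)}.$$
Also $p<1$, because $2\xi_1(x)=\xi(x)-\xi(x+\pi)$. Thus
$$4\langle\zeta^2\xi\rangle\le2\sigma XY\le\sigma(X^2+Y^2),\qquad
\sigma=\frac{3(\mu-2)}{2(\mu-1)}.$$
Both coefficients in \eqref{quad} are at least $\sigma$. For the first,
$\sigma\le\frac12<\frac{16}{25}\le(2\mu-1)/\mu^2$. For the second,
$16(\mu-1)-3\mu^2=(3\mu-4)(4-\mu)>0$.
\end{proof}

\subsection{Proof of Proposition \ref{three}(1): rescaling the
coordinates}

After a change of the variable $y$, \eqref{metric} shows that
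$\Phi_\delta$ is a conformal immersion of $\K_{b(\delta)}$, where
$$b(\delta)=\int_0^{b_0}\sqrt{\frac{f-\delta}{f+\delta}}\,dy.$$
This function is continuous and $b(0)=b_0$. For $S=\cos^2t$ we have
$$(2+S)(3+S)=6(1+S)-S(1-S)>\tfrac{81}{16}(1+S),$$
and so
$$b(\tfrac12)=\int_0^{\pi/2}\sqrt{\frac{1+S}{(2+S)(3+S)}}\,dt
<\frac{2\pi}9.$$
We may therefore choose $\delta\in(0,\frac12)$ with $b(\delta)=b$. We
take $F=\Phi_\delta$ and compute areas in the original coordinates.

The vector $F_{xx}$ lies in $\R\times\R e^{ix}\times\R e^{2ix}$, a
space with orthogonal basis $F,F_y,N$. By \eqref{sums},
$$F_{xx}\cdot N=\sum_k\Big(1-\frac{\mu}{\mu-k^2}\Big)\varphi_k^2=1.$$
Hence $F_{xx}^\perp=N/|N|^2$. Since $\Delta F=-2fF$, we also have
$F_{yy}^\perp=-F_{xx}^\perp$, so
$$H=\kappa\,\frac N{|N|^2},\qquad
\kappa=\frac1{f+\delta}-\frac1{f-\delta}
=\frac{-2\delta}{f^2-\delta^2}.$$
As $f^2-\delta^2\ge2$ and $\delta(\frac52-\delta)\le1$, we get
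$|\kappa|\le\delta\le1/\mu$.

Let $\gamma$ have parameter $a$, and put $\xi=a\cdot F$ and
$\zeta=a\cdot N$. Then
$$\frac{a\cdot H}w+\frac{|a^\perp|^2}{w^2}\ge\frac1{|N|^2}
\left(\frac{\kappa\zeta}{1+\xi}+\frac{\zeta^2}{(1+\xi)^2}\right).$$
The function $\varphi_0$ is odd in $y$, whereas $\varphi_1$,
$\varphi_2$, $\kappa$, $|N|$ and the area density are even functions
of $y$ alone. So Lemma \ref{circle} applies to each pair of circles at
heights $\pm y$, and the right side has nonnegative integral.
Integrating \eqref{id}, we obtain
$$\tfrac12\En(\gamma\circ F)=\operatorname{Area}(\gamma\circ F)
\le\operatorname{Area}(F)
=\int_{\K_{b_0}}\sqrt{f^2-\delta^2}\,dx\,dy<A_0.$$

\subsection{Proof of Proposition \ref{three}(2): inserting a cone}

Extending a minimal surface by a cone over its boundary is a device
familiar from monotonicity formulas; see \cite{EWW}. Here it serves to
change the conformal class. Put $d=b-b_0>0$, $\omega=\sqrt{5/2}$ and
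$$c(x)=\tfrac1{\sqrt2}(e^{ix},e^{2ix}),\qquad
n(x)=\tfrac1{\sqrt2}(e^{ix},-e^{2ix}).$$
The vectors $c,c'/\omega,n$ are orthonormal, and
$c''=\omega^2(\frac35n-c)$. The map
$$C(x,y)=\left(\tanh\omega y,\ \frac{c(x)}{\cosh\omega y}\right)
\in\Sp^4$$
is conformal; its stereographic projection is the cone
$e^{\omega y}c(x)$. Let $D_s$ be the M\"obius transformation that
corresponds under this projection to multiplication by
$e^{\omega s}$, so that $D_sC(x,y)=C(x,y+s)$. Define a conformal test
map on $\K_b$ by
$$F(x,y)=\begin{cases}
C(x,y)&\text{if }|y|\le d,\\
D_{\pm d}\,\Phi_0(x,y\mp d)&\text{if }d\le\pm y\le b.
\end{cases}$$
Along $y=0$, both $\Phi_0$ and $C$ have value $(0,c)$ and
$y$-derivative $(\omega,0)$. Hence $F$ and $F_y$, together with their
$x$-derivatives, match along $y=\pm d$. Everywhere else on $\K_b$ the
map $F$ is smooth.

Fix $\gamma$, and let $\rho=|\partial_x(\gamma\circ F)|^2$ be the area
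density of $\gamma\circ F$. It is positive and piecewise smooth, and
by the matching just noted it is $C^1$. Thus $\Delta\log\rho$ has
integral zero, and
\begin{equation}\label{gb}
\tfrac12\En(\gamma\circ F)
=\int_{\K_b}\big(\rho+\tfrac12\Delta\log\rho\big)\,dx\,dy.
\end{equation}

\medskip
\noindent\underline{The two ends contribute less than $A_0$.}
Let $a_\pm$ be the parameter of $\gamma D_{\pm d}$, and put
$w_\pm=1+a_\pm\cdot\Phi_0$. Translate the ends back to the two halves
of $\K_{b_0}$. There $\rho=f(1-|a_\pm|^2)/w_\pm^2$, and \eqref{id} for
$\Phi_0$ reads
$$\rho+\tfrac12\Delta\log\rho
=f+\tfrac12\Delta\log f-f\,\frac{|a_\pm^\perp|^2}{w_\pm^2}.$$
The integral of $f+\frac12\Delta\log f$ over $\K_{b_0}$ is $A_0$.
Since $D_{2d}$ is not an isometry, $a_+$ and $a_-$ are not both zero.
By \eqref{full}, the total is strictly less than $A_0$.

\medskip
\noindent\underline{The cone contributes at most $0$.}
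Write the parameter of $\gamma$ as
$a=(a_0,\hat a)\in\R\times\mathbb{C}^2$, and put
$$m=\cosh\omega y+a_0\sinh\omega y,\quad U=\hat a\cdot c,\quad
V=\hat a\cdot n,\quad W=m+U.$$
For $|y|\le d$ we have $\rho=\omega^2(1-|a|^2)/W^2$, and
\begin{gather*}
\Delta W=\omega^2\big(m-U+\tfrac35V\big),\\
W_y^2=\omega^2(m^2-1+a_0^2),\qquad
W_x^2\le\omega^2(|\hat a|^2-U^2-V^2).
\end{gather*}
It follows that
\begin{align*}
\rho+\tfrac12\Delta\log\rho
&=\rho+\frac{W_x^2+W_y^2}{W^2}-\frac{\Delta W}W\\
&\le-\omega^2\left(\frac{3V}{5W}+\frac{V^2}{W^2}\right)
=-\frac{9\omega^2}4
\left(\frac25\,\frac{\zeta}{1+\xi}+\frac{\zeta^2}{(1+\xi)^2}\right),
\end{align*}
where $\xi=U/m$ and $\zeta=2V/(3m)$. Note that $|\xi|<1$, because
$m\ge(1-a_0^2)^{1/2}>|\hat a|$. For each fixed $y$, apply Lemma
\ref{circle} with $\mu=\frac52$, $\kappa=\frac25$ and $\xi_0=0$. It
shows that the integral in $x$ is nonpositive.

\medskip
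Adding the contributions in \eqref{gb} gives
$\En(\gamma\circ F)<2A_0$.

\subsection{Proof of Proposition \ref{three}(3): thin tubes}

As in \cite{EIR,K}, we now use a map which is not conformal. Put
$\eta=(3b/\pi)^2\le\frac49$ and $s=\pi y/(2b)$, and consider the
immersion of $\K_b$
$$F=\frac1{\sqrt{1+\eta}}
\big(\sqrt\eta\,\sin s,\ \sqrt\eta\,\cos s\;e^{ix},\ e^{2ix}\big).$$
It satisfies $|F_x|^2+|F_y|^2\le(\frac{25}4+\eta)/(1+\eta)$. We claim
that, for $|a|<1$,
\begin{equation}\label{tube}
\left\langle\frac{1-|a|^2}{(1+a\cdot F)^2}\right\rangle
\le\frac1{2\sqrt{\eta(1-\eta)}}.
\end{equation}
The mean is taken over $\K_b$ or, equivalently, over its double cover
$(x,s)\in(\R/2\pi\mathbb{Z})^2$. The flat area of $\K_b$ is
$4\pi b=\frac43\pi^2\sqrt\eta$, so \eqref{tube} and Proposition
\ref{model}(1) give
$$\En(\gamma\circ F)\le\frac{25\pi^2}6\cdot
\frac{1+\frac4{25}\eta}{(1+\eta)\sqrt{1-\eta}}
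\le\frac{25\pi^2}6<2A_0.$$
For the middle step, note that $\eta\le\frac49$ implies
$$\big(1+\tfrac4{25}\eta\big)^2\le1+\tfrac13\eta
\le1+\eta(1-\eta-\eta^2)=(1+\eta)^2(1-\eta).$$

To prove \eqref{tube} we compare with the corresponding mean for a
product of two circles. The exact supremum of that mean is known
\cite{MR,B}, but the Cauchy--Schwarz inequality is enough here. Recall
that, for $|\beta|<\alpha$,
\begin{equation}\label{means}
\begin{split}
\big\langle(\alpha+\beta\cos s)^{-1}\big\rangle
&=(\alpha^2-\beta^2)^{-1/2},\\
\big\langle(\alpha+\beta\cos s)^{-2}\big\rangle
&=\alpha\,(\alpha^2-\beta^2)^{-3/2}.
\end{split}
\end{equation}
For $a=(a_0,a_1,a_2)\in\R\times\mathbb{C}\times\mathbb{C}$, put
$p=(a_0^2+|a_1|^2)^{1/2}$, $q=|a_2|$ and
$$P=\frac{\sqrt\eta\,p}{\sqrt{1+\eta}},\qquad
Q=\frac q{\sqrt{1+\eta}},\qquad Z=1-P^2-Q^2.$$
Then $P+Q\le|a|<1$. For fixed $x$, the function $a\cdot F$ is the sum
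of $Q\cos(2x-\arg a_2)$ and a sinusoid in $s$ of amplitude at most
$P$. The second mean in \eqref{means} increases with $|\beta|$, so
$$\big\langle(1+a\cdot F)^{-2}\big\rangle\le
J:=\big\langle(1+P\cos s+Q\cos(s+\theta))^{-2}\big\rangle,$$
the last mean being over $s$ and $\theta$. Let
$G=1-|P+Qe^{i\theta}|^2=Z-2PQ\cos\theta$. Averaging first in $s$ and
using \eqref{means}, we find
$$J=\langle G^{-3/2}\rangle
\le\langle G^{-1}\rangle^{1/2}\langle G^{-2}\rangle^{1/2}
=\frac{\sqrt Z}{Z^2-4P^2Q^2}.$$
Finally, $r=1-|a|^2$ satisfies
$$Z-r=\frac{p^2+\eta q^2}{1+\eta}\ge2PQ,\qquad
r\le1-\eta p^2-q^2=(1+\eta)Z-\eta.$$
Consequently
$$Z^2-4P^2Q^2\ge r(2Z-r)\ge r\big((1-\eta)Z+\eta\big)
\ge2r\sqrt{\eta(1-\eta)Z},$$
which gives \eqref{tube}. This completes the proof of Proposition
\ref{three}, and with it the proofs of Theorems \ref{maps} and
\ref{main}. \qed

\end{document}
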